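# On the covering gonality of the symmetric products of a curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $C$ be a smooth complex projective curve of genus $g\ge 2$ and gonality $c$. The symmetric product $C^{(k)}$ is swept out by the copies $P+C$ of $C$, with $P\in C^{(k-1)}$. Hence its *covering gonality*, the least gonality of the normalization of an irreducible curve through a general point [3], is at most $c$. It can be much smaller when $k\ge g$: the variety $C^{(k)}$ is uniruled for $k>g$, and $C^{(g)}$ is covered by elliptic curves if the Jacobian contains one. For $k<g$, the problem is whether any family of curves does better than the obvious one.

Bastianelli [2] proved that $\operatorname{cov.gon}(C^{(2)})=c$ for $g\ge3$. Bastianelli and Picoco [4] obtained the same equality for $k=3,4$ and $g\ge k+1$, apart from the cases $(k,g,c)=(3,4,3)$ and $(4,5,4)$. They suggested that it holds for all $k\le g-1$, and noted that their case analysis does not extend to $k\ge5$. In [5] they classified the covering families of gonality $c$, again for $k\le4$.

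We treat all values of $k$, with no generality assumption on $C$:

**Theorem.** *Let $2\le k\le g$.*

*(i) One has $\operatorname{cov.gon}(C^{(k)})\ge\min(c,\ g-k+2)$. Hence $\operatorname{cov.gon}(C^{(k)})=c$ if $k+c\le g+2$, and in particular for every curve of genus $g\ge 2k-2$.*

*(ii) Assume that $C$ is not bielliptic and that $k+c\le g-1$ (this inequality holds whenever $g\ge2k+4$). Then every irreducible curve of gonality $c$ through a very general point of $C^{(k)}$ is one of the $P+C$. In particular, two very general points of $C^{(k)}$ are not joined by an irreducible curve of gonality $\le c$.*

Part (i) contains the equalities of [2] and [4], and decides the case $(3,4,3)$. It does not reach the whole range proposed in [4]. When $g+3-c\le k\le g-1$, which forces $c\ge4$ and $2k\ge g+3$, we obtain only the lower bound $g-k+2$. In particular the case $(4,5,4)$ remains open.

For $k\le4$, the classification in [5] covers some curves of genus at most $11$ which are outside the range of (ii). Bielliptic curves must be excluded from (ii). Indeed, if $C\to F$ is a double cover of an elliptic curve, the rational curves of $F^{(2)}$ pull back to curves of gonality at most $4$ covering $C^{(2)}$.

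## 2. Proof of the theorem.

We begin with some facts on special divisors (see [1]). Let $K$ be the canonical class and $V=H^0(C,K)^*$. A point of $C$ defines a vector of $V$ up to a scalar. The span $\langle D\rangle\subset V$ of an effective divisor $D$ is the annihilator of $H^0(K-D)$, and its dimension as a vector space is
$$\dim\langle D\rangle=\deg D-h^0(D)+1=g-h^1(D).\tag{1}$$
We call $D$ *independent* if $h^0(D)=1$, and *dependent* otherwise. Divisors of degree $<c$ are independent, and so is a general divisor of degree $\le g$. Reduced divisors are identified with their supports. We put $\operatorname{Cliff}(A)=\deg A-2h^0(A)+2$. Besides Clifford's theorem and the inequality $c\le(g+3)/2$, we use the following results.

**(F1)** If $\deg A=n$ and $h^0(A)=r+1$, the tangent space to $W^r_n$ at $A$ is the annihilator of the image of the multiplication map $H^0(A)\otimes H^0(K-A)\to H^0(K)$ [1, IV.4.2]. If both factors are nonzero, Hopf's lemma says that this image has dimension at least $h^0(A)+h^1(A)-1$. So an irreducible family of line bundles whose general member $A$ is effective and special has dimension at most $\operatorname{Cliff}(A)$.

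**(F2)** (Martens, Mumford [1, IV.5.1, IV.5.2].) Let $C$ be non-hyperelliptic and let $W^1_n\neq\emptyset$, with $n\le g-1$. Then $\dim W^1_n\le n-3$. If equality holds and $n\le g-2$, then $C$ is trigonal, bielliptic or a smooth plane quintic.

**(F3)** (Fulton, Harris, Lazarsfeld [8].) If $\dim W^1_n\ge2$, then $W^1_{n-1}$ is nonempty and has dimension at least $\dim W^1_n-2$.

**(F4)** (Coppens, Martens [7].) If $h^0(D)\ge2$ and $h^1(D)\ge2$, then $c\le\operatorname{Cliff}(D)+3$. If moreover $\operatorname{Cliff}(D)\le1$ and $c=4$, it is classical that $C$ is a smooth plane quintic.

We turn to the theorem. The curves of given gonality in $C^{(k)}$ form countably many algebraic families, so it is enough to study one family which covers $C^{(k)}$. After the usual reductions [3, Remark 1.5], we have:

- a smooth projective family $\mathcal E\to T$ of irreducible curves $E_t$, with $T$ smooth and irreducible of dimension $k-1$;
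- a dominant morphism $\psi:\mathcal E\to C^{(k)}$, mapping each $E_t$ birationally onto its image;
- a finite $T$-morphism $f:\mathcal E\to Y:=T\times\mathbb P^1$, of degree $d$.

We are free to shrink $T$ or to replace it by a generically finite cover. Consider the two hypotheses

**(H1)** $d<c$ and $k+d\le g+1$;

**(H2)** $d\le c$, $k+d\le g-1$, and $C$ is not bielliptic.

We must show that (H1) is impossible, and that (H2) forces $\psi(E_t)$ to be of the form $P+C$.

Let $y$ be a general point of $Y$, lying over $t\in T$. Let $e_1,\dots,e_d$ be its preimages, and put $Z_i=\psi(e_i)$. The $Z_i$ are distinct reduced divisors, and each of them is a general point of $C^{(k)}$. Both $f$ and $\psi$ are étale at the $e_i$. Let $v\in T_{Y,y}$ be a nonzero vector tangent to $\mathbb P^1$.

As in [2], we use the trace under $f$ of holomorphic forms on $\mathcal E$. Such a trace is a holomorphic form on $Y$. Since $\mathbb P^1$ has no holomorphic $1$-form, its contraction with $v$ vanishes.

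Let $\Gamma_t\subset E_t\times C$ be the incidence curve, consisting of the pairs $(e,p)$ with $p\in\psi(e)$. We first reduce to the case where it is irreducible.

**Lemma 1.** *It suffices to prove that neither (H1) nor (H2) can hold when $k\ge2$ and $\Gamma_t$ is irreducible for general $t$.*

*Proof.* Grant this statement, and take any family satisfying (H1) or (H2). After a base change, the components of $\Gamma_t$ are defined over $T$. They give a decomposition $\psi=\sum\psi_\nu$, with $\psi_\nu:\mathcal E\to C^{(k_\nu)}$, and the resulting map $\mathcal E\to\prod C^{(k_\nu)}$ is dominant.

Suppose that some $k_\nu\ge2$. Then the $\psi_\nu(E_t)$ are curves which cover $C^{(k_\nu)}$ and have irreducible incidence curves. Being dominated by $E_t$, they have gonality at most $d$. Since (H1) and (H2) persist when $k$ and $d$ are lowered, this is excluded.

So every $k_\nu$ equals $1$. Some $\psi_\nu$ is nonconstant on $E_t$, whence $d\ge c$. This rules out (H1), and under (H2) it gives $d=c$.

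It remains to see that only one $\psi_\nu$ is nonconstant on $E_t$. Assume that two of them are, say $p,p':\mathcal E\to C$, and put $p_i=p(e_i)$, $p'_i=p'(e_i)$. The image of $E_t$ in $\mathbb P^1\times C$ under $(f,p)$ dominates $C$, so its degree over $\mathbb P^1$ is at least $c=d$. Thus $p_1,\dots,p_d$ are distinct, and their sum moves in a pencil. The same is true of the $p'_i$.

As $(p,p')$ is a submersion at $e_1$ and $dp(v)\ne0$ there, some $w\in T_{Y,y}$ satisfies $(dp\wedge dp')(v,w)\neq0$ at $e_1$. Evaluate on $(v,w)$ the traces of the forms $p^*\omega\wedge p'^*\omega'$, for $\omega,\omega'\in H^0(K)$. We obtain a relation
$$\sum_i\lambda_i\,p_i\otimes p'_i=0\quad\text{in }V\otimes V,\qquad\lambda_1\ne0 .$$

If $c\ge3$, the divisors $p_1+p_2$ and $p'_1+p'_3+\dots+p'_d$ have degree $<c$, so they are independent. Choose $\omega$ vanishing at $p_2$ but not at $p_1$, and $\omega'$ vanishing at $p'_3,\dots,p'_d$ but not at $p'_1$. Then $\omega\otimes\omega'$ does not kill the relation, which is absurd.

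If $c=2$, then $(p_2,p_2')$ is obtained from $(p_1,p_1')$ by the hyperelliptic involution, identically near $y$. This involution acts by $-1$ on $H^0(K)$. So the two terms of the relation are equal and nonzero, which is again absurd. ∎

From now on we assume that $k\ge2$, that $\Gamma_t$ is irreducible, and that (H1) or (H2) holds. We look for a contradiction.

The monodromy of $\Gamma_t\to\mathbb P^1$ permutes the $Z_i$ and the points of $Z_1\cup\dots\cup Z_d$, and it preserves incidence. It is transitive on the points, since $\Gamma_t$ is irreducible. This has two consequences.

- Every point of the union lies in the same number $m$ of the $Z_i$. If $d\ge2$, then $m<d$, because the $Z_i$ are distinct.
- Call two points of the union *equivalent* if they lie in exactly the same $Z_i$. Then all equivalence classes have the same cardinality $\mu$.

Let $\varphi_i:T_{Y,y}\to V$ be the differential of the Abel–Jacobi image of $Z_i$, viewed as a function of $y$. Since $k\le g$, it is an isomorphism onto $\langle Z_i\rangle$. Taking traces of the invariant $l$-forms of the Jacobian gives
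$$\sum_{i=1}^d\varphi_i(v)\wedge\varphi_i(w_2)\wedge\dots\wedge\varphi_i(w_l)=0\qquad\text{for all }w_2,\dots,w_l\in T_{Y,y}.\tag{2}$$
For $l=k$ this reads
$$\sum_{i=1}^d\lambda_i\bigwedge_{p\in Z_i}p=0,\qquad\text{with all }\lambda_i\ne0 .\tag{3}$$
Wedging (3) with the points of a reduced divisor $R$, we get the following criterion, used also in [4] and [5]:
$$\text{if }R\text{ is disjoint from }Z_1\text{ and meets each of }Z_2,\dots,Z_d,\text{ then }Z_1+R\text{ is dependent.}\tag{4}$$

**Lemma 2.** *One has $d\ge3$. In particular $C$ is not hyperelliptic.*

*Proof.* Relation (3) excludes $d=1$. Suppose $d=2$. Then $m=1$ and $k\le g-1$, and (3) gives $\langle Z_1\rangle=\langle Z_2\rangle$. By (1), $Z_1+Z_2$ is a special divisor with $\operatorname{Cliff}(Z_1+Z_2)=0$. By Clifford's theorem its class is $K$ or a multiple of a $g^1_2$, so it does not depend on $y$.

Hence $\varphi_2=-\varphi_1$. Now (2) with $l=2$ gives $2\varphi_1(v)\wedge\varphi_1(w)=0$ for all $w$. This is impossible, as $\varphi_1$ is injective and $k\ge2$. ∎

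To exploit (4), we must know which divisors can become dependent when added to a *general* divisor. We study this infinitesimally. The first order variation is controlled by a multiplication map, which is then compared with Hopf's lemma. This method goes back to Martens and Mumford, and is applied to secant varieties in [10]. Results like the next lemma are known from the work of Martens, Keem and Coppens (see for instance [6]). We include a proof because the exact range of $n$ matters.

Define the *defect* of an irreducible family $W$ of line bundles, with general member $A$, to be $\operatorname{Cliff}(A)-\dim W$. It is unchanged when $A$ is replaced by $K-A$.

Suppose that $h^0(A)\ge3$ and $h^1(A)\ge1$. Subtracting a general point $p$ preserves $h^1$ and raises $\operatorname{Cliff}$ by one. It also raises the dimension of the family by one, because $p$ is one of the finitely many base points of $|K-(A-p)|$. So the defect is again unchanged. Iterating, we see that a family of defect $\le a$, with $h^0\ge2$ and $h^1=j\ge1$, gives
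$$W^1_n\neq\emptyset\quad\text{and}\quad\dim W^1_n\ge n-2-a,\qquad\text{for }n=g-j+1.\tag{5}$$

**Lemma 3.** *Let $a\ge0$. Assume that $W^1_n$ is nonempty of dimension at least $n-2-a$, for some $n\le g-1-a$. Then $c\le2a+2$. If moreover $n\le g-2-a$ and $C$ is not bielliptic, then $c\le2a+1$.*

*Proof.* Take $n$ minimal. Let $A$ be a general point of a component of $W^1_n$ of dimension $\delta\ge n-2-a$. By minimality $A\notin W^1_{n-1}+C$, so $|A|$ is a base point free pencil.

By the base point free pencil trick, the multiplication map of (F1) has kernel $H^0(K-2A)$. Hence $\delta\le g-2(g-n+1)+h^0(K-2A)$, and so
$$h^0(K-2A)\ge g-n-a\ge1 .$$
The bundles $B=K-2A$ form a family of dimension $\delta$. They satisfy $h^1(B)=h^0(2A)\ge3$ and
$$\operatorname{Cliff}(B)\le(2g-2-2n)-2(g-n-a)+2=2a .$$
So (F1), applied now to $B$, gives $\delta\le2a$. Using (F3) repeatedly, we get
$$c\le n-\lfloor\delta/2\rfloor\le a+2+\lceil\delta/2\rceil\le2a+2.\tag{6}$$

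Suppose now that $n\le g-2-a$, so that $h^0(B)\ge2$, and that $C$ is not bielliptic. If $\delta\le2a-2$, then (6) gives $c\le2a+1$. Otherwise the family of the $B$ has defect at most $1$. Since $h^1(B)\ge3$, it follows from (5) and (F2) that $C$ is trigonal or a plane quintic.

Now (F2) applied to $W^1_n$ shows that $a\ge1$. For a plane quintic this would give $n\le3$, although its gonality is $4$. So $c=3\le2a+1$. ∎

**Lemma 4.** *Let $Z\in C^{(k)}$ be general. Let $D\ge Z$ be a divisor with $h^0(D)=r+1\ge2$, and write $\dim\langle D\rangle=k+a$.*

*(a) If $k+2a+2\le g$, then $c\le2a+2$.*

*(b) If $k+2a+3\le g$ and $C$ is not bielliptic, then $c\le2a+1$.*

*(c) If $k+a\le g-2$ and $r>a$, then $c\le2a+2$.*

*Proof.* Note that $a\ge0$, since $Z$ is independent. By (1) we have $\deg D=k+a+r$, and in all three cases $h^1(D)=g-k-a\ge2$. In particular only finitely many pairs $(a,r)$ can occur. As $Z$ is general, we may assume that a divisor $D$ with the given invariants exists for a dense set of divisors $Z$.

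The divisors $D$ then form a family of dimension at least $k$, so their classes form a family of dimension at least $k-r$. Since $\operatorname{Cliff}(D)=k+a-r$, this family has a component of defect at most $a$.

Thus (5) holds with $n=k+a+1$, and Lemma 3 gives (a) and (b). Applying (5) to the classes $K-D$ instead, we may take $n=g-r$. Then Lemma 3 gives (c). ∎

Let $R$ be an effective divisor of degree $\ell$, with $2\ell\le d$. If $Z_1+R$ is dependent, Lemma 4 applies to it with $a\le\ell-1$. Under (H2), part (b) gives $c\le2\ell-1<d$, which is false. Under (H1), part (a) gives $c\le2\ell\le d$, which is also false, provided that $k+2\ell\le g$. Therefore
$$Z_1+R\text{ is independent if }2\deg R\le d,\text{ except possibly when (H1) holds and }2\deg R=d=g+1-k.\tag{7}$$

We now compare (4) with (7). Start with $I=\{1,\dots,d\}$ and $Q=\emptyset$. As long as there is a point lying in at least two, but not all, of the $Z_i$ with $i\in I$, add this point to $Q$ and remove from $I$ the indices of the divisors containing it.

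When the process stops, put $q=|Q|$, $s=|I|\ge1$ and $N=\bigcap_{i\in I}Z_i$. Renumber so that $I=\{1,\dots,s\}$. Then $Q$ is disjoint from $Z_1,\dots,Z_s$ and meets every other $Z_j$. The sets $Z_i\setminus N$, for $i\in I$, are pairwise disjoint, and they are nonempty if $s\ge2$.

Each step removes at least two indices. If $m\ge2$ there is a first step, and it removes exactly $m$. Hence
$$d-s\ge2q,\qquad\text{and}\qquad d-s\ge m+2(q-1)\ \text{ if }m\ge2.\tag{8}$$
If $m=1$, then $q=0$, $s=d$ and $N=\emptyset$. We distinguish two cases.

*First case: $N\neq\emptyset$.* Then $m\ge2$ and $s\le m$. Let $R$ consist of $Q$ and of one point from each of $Z_2\setminus N,\dots,Z_s\setminus N$. By (8), its degree $\ell=q+s-1$ satisfies
$$2\ell\le d+s-m\le d .$$
By (4), $Z_1+R$ is dependent. So we are in the exceptional situation of (7): hypothesis (H1) holds, $2\ell=d=g+1-k$, and $s=m\ge2$. Since $d\ge3$, we have $\ell\ge2$. Since $d<c\le(g+3)/2$, we also have $k=g+1-d\ge d$.

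As $s=m$, the set $N$ consists of the points lying in $Z_1,\dots,Z_s$ and in no other $Z_j$. It is thus one equivalence class. The set $Z_2\setminus N$ is a nonempty union of classes, so it has at least $\mu=|N|$ elements. Therefore
$$|Z_2\setminus N|\ge k/2\ge\ell .$$

Let $R'$ be obtained from $R$ by deleting the point chosen in $Z_2\setminus N$. By (7), $Z_1+R'$ is independent. By (4), it becomes dependent when any point of $Z_2\setminus N$ is added. Hence the divisor
$$D=Z_1+R'+(Z_2\setminus N)$$
has the same span as $Z_1+R'$. In the notation of Lemma 4 we get
$$a=\ell-1,\qquad r=|Z_2\setminus N|>a,\qquad k+a=g-\ell\le g-2 .$$
Part (c) gives $c\le2\ell=d$, contrary to (H1).

*Second case: $N=\emptyset$.* Then $s\ge2$, and $Z_1,\dots,Z_s$ are pairwise disjoint. By (8) we have $2q\le d-2$, so $Z_1+Q$ is independent by (7). It follows from (4) that one cannot choose a point in each of $Z_2,\dots,Z_s$ so as to obtain linearly independent vectors of $V/\langle Z_1+Q\rangle$.

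Rado's theorem [9] says that finitely many finite sets of vectors admit linearly independent representatives as soon as any $u$ of them span a space of dimension at least $u$, for every $u$. So there is a subset $J\subset\{2,\dots,s\}$, of cardinality $u\ge1$, such that the divisor $D=Z_1+Q+\sum_{j\in J}Z_j$ satisfies
$$\dim\langle D\rangle\le k+q+u-1 .$$
We have $\deg D=q+(u+1)k$ and $u\le s-1\le d-2q-1$. Using (1), we find $h^0(D)\ge u(k-1)+2\ge 3$ and
$$h^1(D)\ge g-k-q-u+1\ge(g+1-k-d)+q+1\ge q+1,\tag{9}$$
$$\operatorname{Cliff}(D)=2\dim\langle D\rangle-\deg D\le q-(u-1)(k-2)\le q.\tag{10}$$

Suppose that $q\ge1$. Then (F4) gives $c\le q+3\le2q+2\le d$. This contradicts (H1). Under (H2) it forces $q=1$ and $c=d=4$. By (F4), $C$ is then a plane quintic, of genus $6$, whereas $g\ge k+d+1\ge7$.

Suppose finally that $q=0$. Then $D$ is special with $\operatorname{Cliff}(D)\le0$, and $C$ is not hyperelliptic. By Clifford's theorem $D$ is canonical, so equality holds throughout (9) and (10). This gives $k+d=g+1$, so that (H1) holds. It also gives $u=d-1$ and $(d-2)(k-2)=0$.

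By Lemma 2 we must have $k=2$, and hence $d=g-1$. But then $g-1<c\le(g+3)/2$ implies $g\le3$. So $d\le2$, which contradicts Lemma 2. ∎
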